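\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A short proof of the quasi-polynomial time $(2+\eps)$-approximation\\ for the general scheduling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the general scheduling problem (GSP), jobs with release times are scheduled preemptively on one machine, and each job pays its own non-decreasing function of its completion time. Armbruster, Rohwedder, and Wiese [arXiv 2025] showed that GSP has a $(2+\eps)$-approximation in quasi-polynomial time if the processing times are quasi-polynomially bounded integers. Their proof transforms the instance in several steps into a problem of covering rays by rows of rectangles, and then solves that problem recursively.

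We give a much shorter proof that runs such a recursion directly on the jobs' deadlines. The transformations and the case analysis of the rows are replaced by one test: does a job's cost grow by a large factor within a half of the current time interval? The exponent of the running time becomes polynomial in $1/\eps$. The same recursion also gives their $(1+\eps)$-approximation for weighted tardiness.
\end{abstract}

\section{Introduction}

An instance of the general scheduling problem (GSP) is a set of jobs $J$. Job $j$ has a processing time $p_j\in\N=\{1,2,\dots\}$, a release time $r_j\in\N_0$, and a non-decreasing function $\cost_j:[r_j,\infty)\to\mathbb{R}_{\ge0}\cup\{\infty\}$. A single machine must spend $p_j$ time units on $j$, none of them before $r_j$, and it may interrupt and resume jobs. The task is to minimize $\sum_j\cost_j(C_j)$, where $C_j$ is the completion time of $j$. This captures weighted flow time, hard deadlines, weighted tardiness (where $\cost_j(t)=w_j\max\{t-d_j,0\}$ for a weight $w_j$ and an integral due date $d_j$), and any mixture of these.

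Bansal and Pruhs~\cite{BP} introduced GSP and approximated it in polynomial time within a factor of $O(\log\log P)$, where $P=\max_jp_j/\min_jp_j$. Armbruster, Rohwedder, and Wiese~\cite{ARW} achieved a factor of $2+\eps$ in time $2^{\poly((1/\eps)^{1/\eps}\log(n+p_{\max}))}$. Here $p_{\max}=\max_jp_j$, and $n\ge|J|$ is the encoding length of the processing and release times.

To our knowledge, theirs is the only proof of this result so far. It discretizes each cost function by milestones, cuts the milestones into short blocks at a random offset and at large jumps, and passes through three integer programs to a geometric covering problem. The algorithm for that problem distinguishes four types of rows of rectangles, cuts rectangles, and moves cost between them.

\subsection{Our contribution}

We give a short, self-contained proof of the main theorem of~\cite{ARW}, with a better dependence on $\eps$. Throughout, $0<\eps\le1$ and logarithms are binary.

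\begin{theorem}\label{thm:main}
GSP can be approximated within a factor of $2+\eps$ in time $2^{\poly(\log(n+p_{\max})/\eps)}$.
\end{theorem}

For weighted tardiness, a second algorithm in~\cite{ARW} achieves the factor $1+\eps$. We obtain this from the same recursion.

\begin{theorem}\label{thm:tardiness}
Weighted tardiness can be approximated within a factor of $1+\eps$ in time $2^{\poly(\log(n+p_{\max})/\eps)}$.
\end{theorem}

We choose a deadline for each job by halving the time horizon recursively. The naive rule would give every job to both halves and keep the later of the two deadlines that come back. This may pay for a job once more on every level. Our main observation is that the naive rule is good enough for a job whose cost function is \emph{steep}, meaning that it grows by a large factor, on both halves. Intuitively, the superfluous payments then form a geometric series and add up to about one extra copy of the job's cost.

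If a job is instead \emph{flat} on one half, it costs not much more to cross this half than to reach it. So we can afford to create slack by postponing a few such jobs to the end of the half. We then withhold flat jobs from this half, and it relies on a few promises about them that the other half has to keep. The flat jobs that we cannot withhold are known to reach the half. We pay for this in advance, and what remains of their cost is steep.

Several ingredients come from~\cite{ARW}: the halving recursion with a dynamic program at the leaves, the creation of slack within groups of similar size and cost, the promises (called artificial rays there), and an auxiliary objective that accounts for the factor~2. What is new is the distinction between flat and steep jobs, together with the advance payment that turns the former into the latter. It applies to arbitrary cost functions, so milestones, blocks, the random offset, the integer programs, and the rectangles all disappear. Also, a single construction and a single counting argument now serve both halves, in place of the four row types.

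\subsection{Other related work}

The view of GSP as a covering problem is due to~\cite{BP}. Guessing a coarse profile at each node of a halving recursion goes back to the QPTAS for unsplittable flow on a path~\cite{BCES}. It was adapted to the covering version in~\cite{HMW}, which led to a QPTAS for GSP with equal release times~\cite{AHMVW}. We obtain our profiles by linear grouping~\cite{FL}. For weighted flow time, constant factors~\cite{BGK,FKL} were improved to $2+\eps$~\cite{RW} and then to a PTAS~\cite{ARWptas}. The simple $(6+\eps)$-approximation for that objective in~\cite{ARWsimple} also works directly with deadlines and merges those computed for two halves of an interval.

\section{Algorithmic framework for GSP}

We phrase the choice of deadlines as the \emph{deadline covering problem} (DCP). Its input consists of
\begin{enumerate}
\item a power of two $T\ge2$ and an integer $W\ge1$;
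\item a set of jobs $J\subseteq\N$ with sizes $p_j\in\N$ that sum to at most $T$;
\item for each job a \emph{cost function}, i.e., a non-decreasing map $f_j:\{0,\dots,T\}\to\{0,\dots,W\}\cup\{\infty\}$ with $f_j(0)=0$;
\item at most $T^2$ \emph{constraints} $(S,t,D)$, where $t\in\{1,\dots,T\}$, $D\in\mathbb{Z}$, and $S$ is a \emph{prefix} $J_{\le h}:=\{j\in J:j\le h\}$ with $h\in\N_0$.
\end{enumerate}
A vector of deadlines $x\in\{0,\dots,T\}^J$ satisfies the constraint $(S,t,D)$ if
\[
\cov_x(S,t):=\sum_{j\in S:\ x_j\ge t}p_j\ \ge\ D .
\]
It is a \emph{solution} if it satisfies all constraints and its cost $f(x):=\sum_jf_j(x_j)$ is finite. We look for a cheapest solution.

Like the reduction in~\cite{ARW}, ours reads the values $\cost_j(t)$ at integer times and computes with them at unit cost. We prove the next two lemmas in Sections~\ref{sec:reduction} and~\ref{sec:dcp}.

\begin{lemma}\label{lem:reduction}
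An $\alpha$-approximation algorithm for DCP yields an $(\alpha+\eps)$-approximation algorithm for GSP. The latter takes $\poly(n,p_{\max},1/\eps)$ steps, some of which are calls to the former with $T\le2np_{\max}$ and $W\le n/\eps$.
\end{lemma}

\begin{lemma}\label{lem:dcp}
DCP can be approximated within a factor of $2+\eps$ in time $2^{\poly(\log(TW)/\eps)}$.
\end{lemma}

Theorem~\ref{thm:main} follows by applying both lemmas with $\eps/2$.

\section{Reduction}\label{sec:reduction}

This section uses only standard arguments. The earliest-deadline-first rule (EDF) always runs a released, unfinished job with the smallest deadline, breaking ties by a fixed order. We use the following classical theorem.

\begin{theorem}[Horn~\cite{Horn}]\label{thm:horn}
Let each job $j$ have a deadline $x_j\ge0$. If some schedule meets all deadlines, then EDF does. For integral deadlines, such a schedule exists if and only if
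\begin{equation}\label{eq:horn}
\sum_{j:\ r_j\ge s,\ x_j\le t}p_j\le t-s\qquad\text{for all integers }0\le s\le t .
\end{equation}
\end{theorem}

The case $s=t=r_j$ of~\eqref{eq:horn} enforces $x_j>r_j$. We may therefore set $\cost_j(t):=0$ for all $t\le r_j$.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
All schedules without unnecessary idle time, and in particular all EDF schedules, have the same busy periods. In each period they process exactly the jobs released in it. So we can treat the periods separately and assume that there is only one, starting at time $0$. Let $T$ be the smallest power of two larger than $\sum_jp_j$. Running EDF with the completion times of an optimal schedule as deadlines gives an optimal schedule with integral completion times $x^*_j\le T$.

Number the jobs by non-increasing release time, so that each set $S_s:=\{j:r_j\ge s\}$ is a prefix. For $t\ge T$, inequality~\eqref{eq:horn} always holds, since all jobs can be finished by time $T$. For $0\le s\le t<T$ it is the constraint
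\[
\cov_x(S_s,t+1)\ \ge\ \sum_{j\in S_s}p_j-(t-s).
\]

It remains to round the costs. We guess $c:=\max_j\cost_j(x^*_j)\le\OPT$, that is, we try all of the at most $nT$ candidates and keep the best schedule found. If $c=\infty$, every schedule is optimal. If $c=0$, we give each job its latest deadline of cost zero in $\{0,\dots,T\}$. Otherwise let $\mu:=\eps c/n$ and $f_j(t):=\lfloor\cost_j(t)/\mu\rfloor$, and replace all values above $W:=\lfloor n/\eps\rfloor$ by $\infty$. Then $x^*$ is a solution of the resulting instance of DCP. For an $\alpha$-approximate solution $x$, EDF meets the deadlines $x$ and so has cost at most
\[
\sum_j\cost_j(x_j)\le\mu f(x)+n\mu\le\alpha\mu f(x^*)+\eps c\le(\alpha+\eps)\OPT.\qedhere
\]
\end{proof}

\section{Algorithm for DCP}\label{sec:dcp}

We fix the parameters
\[
\lambda:=\lceil\log(2TW)\rceil,\qquad\delta:=\frac{\eps}{8\lambda},\qquad\Gamma:=\left(\frac{17\lambda^2}{\delta^2}\right)^2 .
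\]
A \emph{subproblem} of our recursion consists of an interval $A=\{a,\dots,b\}\subseteq\{1,\dots,T\}$ whose cardinality is a power of two, a subset of the jobs, and cost functions for them. We again call these $J$ and $f_j$. It has two lists of constraints $(S,t,D)$:
\begin{itemize}
\item at most $T^2$ \emph{main constraints}, in which $S$ is a prefix of $J$ and $t\in A$;
\item \emph{side constraints}, in which $S\subseteq J$ and $t\in\{1,\dots,T\}$ are arbitrary.
\end{itemize}
Solutions are defined as before, and their deadlines need not lie in $A$. The given instance is the subproblem with $A=\{1,\dots,T\}$ and no side constraints. The recursion stops when $|A|=1$.

\begin{lemma}\label{lem:base}
For a subproblem with $|A|=1$ and $q$ side constraints, we can find an optimal solution, or report that there is no solution, in time $T^{O(q+1)}$.
\end{lemma}
\begin{proof}
We choose the deadlines in the order of the jobs by dynamic programming. After a prefix $S'$, the state consists of $\cov_x(S',a)$ and, for each side constraint $(S,t,D)$, of $\cov_x(S\cap S',t)$. For each of the at most $(T+1)^{q+1}$ states we keep a cheapest partial vector. A main constraint $(S',a,D)$ is checked on the state after $S'$, and the side constraints are checked on the final state.
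\end{proof}

From now on let $|A|>1$, and let $L=\{a,\dots,m\}$ and $R=\{m+1,\dots,b\}$ be the two halves of $A$. We write $H=\{u,\dots,v\}$ for either half and $\bar H$ for the other one. A time $t$, and any constraint with this time, \emph{belongs to} $L$ if $t\le m$ and to $R$ if $t>m$, even if $t\notin A$.

\begin{defn}
A cost function $f$ is \emph{steep} on $H=\{u,\dots,v\}$ if $f(u)\le\delta f(v)$, and \emph{flat} on $H$ otherwise. A job $j$ has \emph{type $R$} if $f_j$ is flat on $R$. It has \emph{type $L$} if $f_j$ is flat on $L$ and steep on $R$.
\end{defn}

A job of type $H$ has $1\le f_j(v)\le W$. We partition the jobs of type $H$ into at most $\lambda^2$ \emph{groups of $H$}. Each group $G$ is given by two powers of two $p_G,c_G$ and contains the jobs with $p_j\in[p_G,2p_G)$ and $f_j(v)\in[c_G,2c_G)$.

In the analysis, a job with cost function $f$ and a deadline $z$ with $f(z)<\infty$ gets the \emph{budget}
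\[
\phi_A(f,z):=\begin{cases}2f(z)-f(a)&\text{if }a\le z<b,\\ f(z)&\text{otherwise.}\end{cases}
\]
The same formula defines the budget for any other interval. For a solution $x$ let $\Phi_A(x):=\sum_j\phi_A(f_j,x_j)$. We will show that the algorithm pays little more than $\Phi_A(x)$.

\begin{lemma}\label{lem:budget}
Let $f$ be a cost function and let $f(z)<\infty$.
\begin{enumerate}
\item[(a)] $f(z)\le\phi_H(f,z)\le\phi_A(f,z)$ for both halves $H$.
\item[(b)] If $z\in\{0,m,b\}$, then $\phi_A(f,z)\le2f(z)$.
\item[(c)] If $y\le z$ and $g:=\max\{f-f(y),0\}$, then $f(y)+\phi_A(g,z)\le\phi_A(f,z)$.
\item[(d)] If $f$ is steep on both halves and $z>m$, then $\phi_L(f,m)+\phi_R(f,z)\le(1+\delta)\phi_A(f,z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) hold since $f$ is non-negative and non-decreasing. Part (c) follows from $g(z)=f(z)-f(y)$ and $g(a)\ge f(a)-f(y)$.

For (d), suppose first that $z<b$. The left-hand side is $f(m)+2f(z)-f(m+1)\le2f(z)=\phi_A(f,z)+f(a)$, and steepness on $L$ gives $f(a)\le\delta f(m)\le\delta f(z)$. If $z\ge b$, the left-hand side is $f(m)+\phi_A(f,z)$, and steepness on $R$ gives $f(m)\le\delta f(b)\le\delta f(z)$. In both cases we conclude by (a).
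\end{proof}

\subsection{A structured near-optimal solution}\label{sec:structure}

Let $x$ be any solution of the subproblem, and let $G$ be a group of $H=\{u,\dots,v\}$. We call a job $j\in G$ \emph{late} if $x_j\ge u$ and \emph{early} otherwise. Let $N_G$ be the number of late jobs in $G$, and let $k_G:=\lfloor\delta^2N_G/16\rfloor$. Let $F_G$ be the longest prefix of $G$ with at most $4k_G$ early jobs. Thus either $F_G=G$, or $F_G$ has exactly $4k_G$ early jobs.

We raise the deadline of each early job in $F_G$ to $v$. Doing so for all groups of both halves gives a solution $x^+\ge x$. The jobs that we will withhold from $H$ are
\begin{equation}\label{eq:E}
E_H:=\bigcup_{G\text{ group of }H}(G\setminus F_G).
\end{equation}
The next lemma says that $x^+$ is cheap, and that the main constraints in $H$ need only $\Gamma$ numbers to describe the contribution of $E_H$.

\begin{lemma}\label{lem:structure}
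We have $\Phi_A(x^+)\le(1+\delta)\Phi_A(x)$. Moreover, for each half $H$ there is a set $Q_H$ of at most $\Gamma$ pairs $(S',t')$, each consisting of a prefix of $J$ and a time in $\{1,\dots,T\}$, with the following property. For every main constraint $(S,t,D)$ with $t\in H$, some $(S',t')\in Q_H$ satisfies $S'\subseteq S$, $t'\ge t$, and
\begin{equation}\label{eq:support}
\cov_{x^+}(S\setminus E_H,t)+\cov_{x^+}(S'\cap E_H,t')\ \ge\ D .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:budget}(b), a raised job of a group $G$ has budget at most $4c_G$. So $G$ increases $\Phi_A$ by at most $16k_Gc_G\le\delta^2N_Gc_G$. By flatness, each of the $N_G$ late jobs of $G$ contributes at least $f_j(u)>\delta f_j(v)\ge\delta c_G$ to $\Phi_A(x)$. Summing over all groups proves the first claim.

Now fix $H$. For each group $G$ of $H$ we form two sorted lists of length $N_G$: the indices $j$ of its late jobs, and their deadlines $x_j$. In both lists we mark every $(k_G+1)$-st entry, which makes at most $16/\delta^2$ marks per list. We also mark the index $0$ and the time $T$. Let $Q_H$ consist of all pairs $(J_{\le i},t')$ with a marked index $i$ and a marked time $t'$. Then $|Q_H|\le(16\lambda^2/\delta^2+1)^2\le\Gamma$.

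Consider a main constraint $(S,t,D)$ with $S=J_{\le h}$ and $t\in H$. Let $i$ be the largest marked index with $i\le h$, let $S':=J_{\le i}$, and let $t'$ be the smallest marked time with $t'\ge t$. We compare the left-hand side of~\eqref{eq:support} with $\cov_x(S,t)$, which is at least $D$. Call a job \emph{lost} if it is counted only in the latter, and \emph{gained} if it is counted only in the former.

A lost job $j$ lies in $S\cap E_H$ and is late, because $x_j\ge t\ge u$. It satisfies $i<j\le h$ or $t\le x_j<t'$. In each group $G$, either condition describes a run of consecutive unmarked entries in one of the two lists. Hence $G$ has at most $2k_G$ lost jobs, of total size at most $4k_Gp_G$.

If $G$ has a lost job, then $S$ meets $G\setminus F_G$. Therefore $F_G\subseteq S$, and $F_G$ has exactly $4k_G$ early jobs. Each of them has $x_j<u\le t\le v=x_j^+$ and is gained. So $G$ gains a total size of at least $4k_Gp_G$, and~\eqref{eq:support} follows.
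\end{proof}

\subsection{Algorithm}

Given a subproblem with $|A|>1$, we try all possibilities for the guesses in the following steps.

\paragraph{Jobs.}
We guess a prefix $F_G$ of each group $G$ and define the disjoint sets $E_L,E_R$ by~\eqref{eq:E}. The jobs in neither set are \emph{shared}. We set $y_j:=u$ if $j\in F_G$ for a group $G$ of $H=\{u,\dots,v\}$, and $y_j:=0$ for all other jobs. We pay for the deadline $y_j$ in advance, which leaves the cost function
\[
g_j:=\max\{f_j-f_j(y_j),0\}.
\]

\paragraph{Promises.}
A \emph{promise to $H$} is a constraint $(S'\cap E_H,t',D')$, where $S'$ is a prefix of $J$ or the set of a side constraint, $t'\in\{1,\dots,T\}$, and $D'\in\{0,\dots,T\}$. For each half $H$ we guess a set $P_H$ of at most $q_H+\Gamma$ promises to $H$, where $q_H$ is the number of side constraints that belong to $H$.

\paragraph{Subproblems.}
The subproblem for $H$ has the interval $H$, the jobs $J\setminus E_H$, the cost functions $g_j$, and the following constraints.
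\begin{itemize}
\item Each main or side constraint $(S,t,D)$ that belongs to $H$ yields a constraint $(S\setminus E_H,t,D-D')$ of the same kind. Here $D'$ is the largest value among the promises $(U,t',D')\in P_H$ with $U\subseteq S$ and $t'\ge t$, or $0$ if there is no such promise.
\item Each promise in $P_{\bar H}$ becomes a side constraint.
\end{itemize}

\paragraph{Output.}
We recurse on both subproblems. If they return solutions $z^L$ and $z^R$, we form the \emph{candidate} $z$ with $z_j:=\max\{y_j,z^L_j,z^R_j\}$, where missing entries count as $0$. We return a cheapest candidate over all guesses, or report failure if there is none.

\subsection{Analysis}

We show feasibility first, then the approximation ratio, and finally the running time.

\begin{lemma}\label{lem:feasible}
Every candidate $z$ is a solution, and $f(z)\le f(y)+g(z^L)+g(z^R)$.
\end{lemma}
\begin{proof}
Let $(S,t,D)$ be a constraint that belongs to $H$. Since $z\ge z^H$, the jobs in $S\setminus E_H$ contribute at least $D-D'$ to $\cov_z(S,t)$. If $D'>0$, then $z^{\bar H}$ satisfies a promise $(U,t',D')$ with $U\subseteq S\cap E_H$ and $t'\ge t$. So the jobs in $S\cap E_H$ contribute at least $D'$. The cost bound follows from $f_j\le f_j(y_j)+g_j$. It is finite because a job of type $H$ has $f_j(u)\le W$.
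\end{proof}

\begin{lemma}\label{lem:ratio}
If a subproblem with $|A|=2^\ell$ has a solution $x$, then the algorithm returns a solution of cost at most $(1+\delta)^{2\ell}\Phi_A(x)$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. For $\ell=0$ we have $\Phi_A(x)=f(x)$, and Lemma~\ref{lem:base} applies. For $\ell>0$, take $F_G$, $x^+$, and $Q_H$ from Section~\ref{sec:structure}. Consider the guess with these prefixes in which $P_H$ contains the promise
\[
\bigl(S'\cap E_H,\ t',\ \cov_{x^+}(S'\cap E_H,t')\bigr)
\]
for each $(S',t')\in Q_H$ and for each side constraint $(S',t',\cdot)$ that belongs to $H$. Note that $y\le x^+$, since each job in a prefix $F_G$ is late or was raised. We define vectors $x^L,x^R$ for the two subproblems. A job that occurs in only one of them keeps its deadline $x_j^+$ there. A shared job gets
\[
(x_j^L,x_j^R):=\begin{cases}(x_j^+,0)&\text{if }x_j^+\le m,\\ (m,x_j^+)&\text{if }x_j^+>m.\end{cases}
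\]

\emph{The vector $x^H$ is a solution for $H$.} Its cost is finite since $x^H_j\le x^+_j$. It satisfies the promises in $P_{\bar H}$, since it agrees with $x^+$ on $E_{\bar H}$. Now let $(S,t,D)$ belong to $H$. For $j\notin E_H$ we have $x_j^H\ge t$ if and only if $x_j^+\ge t$. So we need $\cov_{x^+}(S\setminus E_H,t)+D'\ge D$. For a main constraint this follows from~\eqref{eq:support}. For a side constraint it follows from $D'\ge\cov_{x^+}(S\cap E_H,t)$.

\emph{For a shared job $j$, the function $g_j$ is steep on both halves.} If $j$ has no type, this holds by definition, as $g_j=f_j$. Otherwise $j$ lies in some $F_G$. If $j$ has type $R$, then $g_j(a)=g_j(m+1)=0$. If $j$ has type $L$, then $g_j(a)=0$ and $g_j(m+1)=f_j(m+1)-f_j(a)\le\delta f_j(b)-f_j(a)\le\delta g_j(b)$.

\emph{Cost.} For every job $j$ we have
\[
f_j(y_j)+\sum_{H:\ j\notin E_H}\phi_H(g_j,x_j^H)\ \le\ f_j(y_j)+(1+\delta)\phi_A(g_j,x_j^+)\ \le\ (1+\delta)\phi_A(f_j,x_j^+).
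\]
If $j$ is shared and $x_j^+>m$, the first inequality is Lemma~\ref{lem:budget}(d). Otherwise it follows from parts (a) and (b), since one term of the sum has deadline $x_j^+$ and the other, if present, has deadline $0$. The second inequality follows from part (c).

We sum over all jobs and apply the induction hypothesis to $x^L$ and $x^R$. By Lemma~\ref{lem:feasible}, our guess yields a candidate of cost at most $(1+\delta)^{2\ell-2}(1+\delta)\Phi_A(x^+)$. By Lemma~\ref{lem:structure}, this is at most $(1+\delta)^{2\ell}\Phi_A(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dcp}]
We apply Lemma~\ref{lem:ratio} to an optimal solution $x$ of the given instance. As $\Phi_A(x)\le2f(x)$ and $(1+\delta)^{2\log T}\le e^{\eps/4}\le1+\eps/2$, the output costs at most $(2+\eps)f(x)$.

If a subproblem has $q$ side constraints, then the subproblem for $H$ has at most $q_H+(q_{\bar H}+\Gamma)=q+\Gamma$. The recursion has depth $\log T\le\lambda$, so $q\le\lambda\Gamma=\poly(\lambda/\eps)$ throughout. One call guesses at most $2\lambda^2$ prefixes with at most $T+1$ options each, and at most $q+2\Gamma$ promises with at most $(T+1+q)(T+1)^2$ options each. Thus it makes $2^{\poly(\lambda/\eps)}$ recursive calls, and the whole recursion tree has size $2^{\poly(\lambda/\eps)}$. Together with Lemma~\ref{lem:base}, this gives the running time.
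\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Weighted tardiness}

For Theorem~\ref{thm:tardiness} we keep the algorithm of Section~\ref{sec:dcp}, shift the time axis (a standard device, see e.g.~\cite{RW}), and use another budget. All cost functions will have the form $f(t)=w\max\{t-d,0\}$ with $d\in\N_0$ and $w\in\N_0\cup\{\infty\}$, where $\infty\cdot0=0$. Paying for a deadline $y$ in advance preserves this form, as it only replaces $d$ by $\max\{d,y\}$.

For an interval $B$ of the recursion with $|B|>1$, let $m_B$ be the last point of its left half. We define
\[
\psi_A(f,z):=f(z)+\delta w\sum_{B\subseteq A:\ d<m_B<z}|B| .
\]

\begin{lemma}\label{lem:psi}
For cost functions of this form, Lemma~\ref{lem:budget} holds with $\psi$ in place of $\phi$.
\end{lemma}
\begin{proof}
Parts (a) and (c) hold since shrinking $A$ or increasing $d$ only removes terms from the sum.

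In (b), each $B$ in the sum has its right half inside $\{d+1,\dots,z\}$. So the intervals of any one length contribute at most $2\max\{z-d,0\}$, and $\psi_A(f,z)\le(1+2\delta\lambda)f(z)\le2f(z)$.

In (d), each term of the sums for $\psi_L(f,m)$ and $\psi_R(f,z)$ occurs in the sum for $\psi_A(f,z)$. It remains to pay for $f(m)$. If $f(m)>0$, then $d<m<z$, so $\psi_A(f,z)$ has the additional term $\delta w|A|$. Steepness on $R$ gives $f(m)\le\delta f(b)=\delta f(m)+\delta w|A|/2$, and hence $f(m)\le\delta w|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tardiness}]
We may assume $d_j\ge r_j$, since raising $d_j$ to $r_j$ lowers the cost of all schedules by the same amount. We follow Section~\ref{sec:reduction}, but round the weights instead of the costs. With $\mu:=\eps c/(2nT)$, we replace $w_j$ by $\lfloor w_j/\mu\rfloor$ if $w_j\le c$, and by $\infty$ otherwise. Jobs of the second kind are not tardy under $x^*$, so the rounded cost $f(x^*)$ is at most $\OPT/\mu$.

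For each $s\in\{0,\dots,T-1\}$ we delay all release times and due dates by $s$, and run the algorithm with horizon $2T$ and $W=\lceil4nT^2/\eps\rceil$. Lemmas~\ref{lem:structure} and~\ref{lem:ratio} use only Lemma~\ref{lem:budget} and the fact that budget and cost agree when $|A|=1$. So they hold for $\psi$, and the output costs at most $1+\eps/2$ times the total $\psi$-budget of the solution $(x_j^*+s)_j$.

Let $s$ be uniformly random. For a fixed integer $i$ and a fixed length $\beta\le2T$, the probability that $i+s=m_B$ for some $B$ with $|B|=\beta$ is at most $2/\beta$, because $m_B\equiv\beta/2\pmod\beta$. We sum over the integers $d_j<i<x_j^*$ and the at most $\lambda$ lengths. This bounds the expected total budget by $(1+2\delta\lambda)f(x^*)=(1+\eps/4)f(x^*)$.

We take the best $s$, run EDF, and shift the schedule back. Undoing the rounding adds at most $n\cdot2T\cdot\mu=\eps c$. The schedule thus costs at most $\bigl((1+\eps/2)(1+\eps/4)+\eps\bigr)\OPT\le(1+2\eps)\OPT$, and it remains to halve~$\eps$.
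\end{proof}

\end{document}
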